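\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{situation}[thm]{Situation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\w}{\mathfrak w}
\newcommand{\p}{\mathfrak p}
\newcommand{\T}{\mathfrak T}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Frob}{\operatorname{Frob}}
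\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Zero-cycles by a first descent]{Zero-cycles on quotients of products of hyperelliptic curves, by a first descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Colliot-Th\'el\`ene, Scavia and Skorobogatov on zero-cycles of degree $1$ on the surfaces $y^2=f_1(x_1)f_2(x_2)$, which assumes the finiteness of certain Tate--Shafarevich groups. Twisting by one prime at a time, we make both $2$-Selmer groups have order $2$. The argument needs no fibration theorem, no parity formula for Selmer ranks and no variation of the Cassels--Tate pairing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth, projective, geometrically integral variety $X$ over a number field $k$ may have points in every completion of $k$ and yet carry no zero-cycle of degree $1$. According to a conjecture of Colliot-Th\'el\`ene--Sansuc and Kato--Saito, the Brauer group of $X$ should account for all such examples; see \cite[Conjecture 15.1.3]{CTS21}.

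We are concerned with smooth projective models of the surfaces
\begin{equation}\label{eq:surface}
y^2=f_1(x_1)f_2(x_2).
\end{equation}
For every $t\in k^\times$, such a surface is dominated by the product of the curves
\begin{equation}\label{eq:curves}
C_1^t:\ y_1^2=tf_1(x_1),\qquad C_2^t:\ y_2^2=tf_2(x_2).
\end{equation}
Swinnerton-Dyer's method looks for a value of $t$ for which these curves are everywhere locally soluble and their Jacobians have small Selmer groups. For quartic polynomials this was carried out by Skorobogatov and Swinnerton-Dyer \cite{SSD05}, and by Harpaz and Skorobogatov \cite{HS16}, who brought in the twisting technique of Mazur and Rubin \cite{MR10}. Harpaz \cite{Har19} and Morgan \cite{Mor25} widened the scope of the method by a second descent, in which one also controls the Cassels--Tate pairing. Building on Morgan's work, Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CSS26} recently treated polynomials of higher degree. We work under a slightly weaker form of their hypotheses.

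\begin{situation}\label{sit}
Over a number field $k$ we are given separable polynomials $f_1,f_2$ of degrees $n_i=2g_i+2\geq 6$, with discriminants $\Delta_i$ and splitting fields $L_i$, such that
\[
\Gal(L_1L_2/k)=S_{n_1}\times S_{n_2}.
\]
We are also given odd primes $w_1\neq w_2$ of $k$, with residue fields of size at least $4\max\{g_1,g_2\}^2$, at which both polynomials are integral and have unit leading coefficients. For $\{i,j\}=\{1,2\}$ we require that:
\begin{itemize}
\item modulo $w_i$, the polynomial $f_i$ has one double root and its other roots are simple, and $\val_{w_i}(\Delta_i)$ is even;
\item modulo $w_j$, the polynomial $f_i$ is separable.
\end{itemize}
We write $X$ for a smooth projective model of \eqref{eq:surface}, $C_i^t$ for the smooth projective curves defined by \eqref{eq:curves}, and $J_i^t$ for their Jacobians.
\end{situation}

The case $\val_{w_i}(\Delta_i)=2$ of the following statement is \cite[Theorem 1.5]{CSS26}.

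\begin{thm}\label{t1}
In Situation~\ref{sit}, suppose that $\Sha(J_i^t)[2^\infty]$ is finite for $i=1,2$ and all $t\in k^\times$. If $X(\mathbf A_k)\neq\emptyset$, then there is a zero-cycle of degree $1$ on $X$.
\end{thm}

We deduce it from an unconditional result.

\begin{thm}\label{t2}
In Situation~\ref{sit}, suppose that $X(\mathbf A_k)\neq\emptyset$. Then there is an $s\in k^\times$ such that, for $i=1,2$, the curve $C_i^s$ is everywhere locally soluble and $\Sel^2(J_i^s)$ has order $2$.
\end{thm}

Let us compare the proof with earlier work.

\begin{enumerate}
\item The proof in \cite{CSS26} starts from a fibration theorem. It then makes both Selmer ranks odd, using the parity theorem of \cite{Mor19}, the root number formula of \cite{Mor23} and N\'eron models. Finally it prescribes two Cassels--Tate pairings at once, by extending the main construction of \cite{Mor25}. We use none of these tools. The global inputs to Theorem~\ref{t2} are class field theory, Chebotarev's theorem and Poitou--Tate duality. Our last step, based on \cite{PS99}, is the same as in \cite{CSS26}.

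\item Our model is \cite{HS16}. The theorem proved there requires the vanishing of $H^1(\Gal(L_i/k),J_i^t[2])$ and component groups of odd order, and both conditions fail here. In \cite{Mor25} a second descent is needed because two independent classes must stay in the Selmer group. For the present problem only one class must stay, that of $\Pic^1$, so a first descent is enough.

\item Parity is avoided by postponing the choice of the twist at $w_i$. The two square classes of units give two local conditions $W,W'$ at $w_i$. We first shrink the Selmer group defined by $W\cap W'$ to order $2$. The group defined by $W+W'$ then has order $4$, and we choose whichever of $W,W'$ rejects its extra generator. The comparison of strict and relaxed Selmer groups, and the use of a prime which detects two classes at once, are ideas of Mazur and Rubin \cite{MR10}; see also \cite[Section 4]{MS}.

\item The proof of Theorem~\ref{t1} uses the finiteness hypothesis only for the twist $s$ of Theorem~\ref{t2}.
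\end{enumerate}

The paper is organized as follows. Section~\ref{S2} constructs twists with a single new prime factor, and obtains in this way a twist for which both curves are everywhere locally soluble. Section~\ref{S3} contains what we need about the $2$-torsion and the local conditions. Theorem~\ref{t2} is proved in Section~\ref{S4}, and Theorem~\ref{t1} in Section~\ref{S5}.

\subsubsection*{Notation}
The absolute Galois group of a field $K$ is $\Gamma_K$. We write $k^\ab$ for the maximal abelian extension of $k$, and $\rec$ for the reciprocity map from the id\`eles of $k$ to $\Gal(k^\ab/k)$, normalized so that uniformizers correspond to Frobenius elements. The localization of a cohomology class $a$ at a place $v$ is $a_v$.

In Situation~\ref{sit}, let $\R_i$ be the set of roots of $f_i$. We fix a finite set $S$ of places, containing $w_1,w_2$ and the places above $2$ and $\infty$, such that at every $v\notin S$ the residue field has size at least $4\max\{g_1,g_2\}^2$ and both $f_i$ are integral, with unit leading coefficient and unit discriminant. We put $\Gamma'=\Gal(\bar k/k^\ab)$. As this is the closure of the commutator subgroup of $\Gamma_k$,
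\begin{equation}\label{eq:alt}
\text{the image of $\Gamma'$ in $S_{n_1}\times S_{n_2}$ is $A_{n_1}\times A_{n_2}$.}
\end{equation}

\section{The twisting argument}\label{S2}

All our twists come from the next lemma. It is a standard application of class field theory; compare \cite{MR10} and \cite[Proposition 5.2]{Mor25}.

\begin{lemma}\label{lem:prime}
Let $\Sigma$ be a finite set of places of $k$ containing the archimedean ones, and let $c$ be an id\`ele with $c_v=1$ for $v\notin\Sigma$. Let $\gamma\in\Gamma_k$ be a lift of $\rec(c)^{-1}$, and let $F/k$ be a finite Galois extension. Then there are a prime $\p\notin\Sigma$, unramified in $F$ and having $\gamma|_F$ as a Frobenius element, and an element $\pi\in k^\times$ such that
\[
\pi\in c_vk_v^{\times2}\ \ (v\in\Sigma),\qquad \val_\p(\pi)=1,\qquad \val_v(\pi)=0\ \ (v\notin\Sigma\cup\{\p\}).
\]
\end{lemma}

\begin{proof}
The group $U=\prod_{v\in\Sigma}k_v^{\times2}\times\prod_{v\notin\Sigma}\OO_v^\times$ is open in the id\`eles, so $k^\times U$ is the kernel of the reciprocity map of a finite abelian extension $E/k$. Chebotarev's theorem gives a prime $\p\notin\Sigma$, unramified in $EF$, with Frobenius element $\gamma|_{EF}$. Let $\varpi$ be an id\`ele which is a uniformizer at $\p$ and $1$ elsewhere. Then $\rec(c\varpi)$ is trivial on $E$. Hence $c\varpi\in\pi U$ for some $\pi\in k^\times$, and this $\pi$ has the stated properties.
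\end{proof}

Local points are supplied by the usual estimate, as in \cite[\S3.4]{CSS26}.

\begin{lemma}\label{lem:weil}
In Situation~\ref{sit}, let $v$ be $w_1$, $w_2$ or a prime outside $S$, and let $t\in k_v^\times$ have even valuation. Then $C_i^t$ has an affine $k_v$-point $(x,y)$ such that $y\neq0$ and $x$ does not reduce to a multiple root of $f_i$ modulo $v$.
\end{lemma}

\begin{proof}
We may take $t$ to be a unit. Let $q\geq4g_i^2$ be the size of the residue field. The reduction of the double cover $y^2=tf_i(x)$ of $\mathbb P^1$ is either smooth of genus $g_i$, or has one node and a normalization of genus $g_i-1$. By the Weil bound, it has at least $q+1-2g_i\sqrt q$ smooth $\F_q$-points in the first case, and at least $q-1-2(g_i-1)\sqrt q$ in the second. Both numbers are positive. By Hensel's lemma a smooth point has infinitely many lifts, and all but finitely many of them are affine with $y\ne0$.
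\end{proof}

Let $\T$ be the set of those $t\in k^\times$ which have even valuation at $w_1$ and $w_2$, and for which both $C_1^t$ and $C_2^t$ are everywhere locally soluble.

\begin{prop}\label{prop:soluble}
In Situation~\ref{sit}, if $X(\mathbf A_k)\neq\emptyset$, then $\T\neq\emptyset$.
\end{prop}

\begin{proof}
Let $v\in S\setminus\{w_1,w_2\}$. Since $X$ is smooth, the non-empty set $X(k_v)$ is Zariski dense, so there are $x_1,x_2\in k_v$ with $f_1(x_1)f_2(x_2)\in k_v^{\times2}$. Put $c_v=f_1(x_1)$; then both curves $C_i^{c_v}$ have $k_v$-points. Put $c_v=1$ at all other places.

By \eqref{eq:alt}, some lift $\gamma$ of $\rec(c)^{-1}$ acts on each $\R_i$ as the identity or as a transposition, and so fixes a root of each $f_i$. Let $\p$ and $\pi$ be given by Lemma~\ref{lem:prime} with $\Sigma=S$ and $F=L_1L_2$. The valuations of $\pi$ at $w_1$ and $w_2$ are even. The curve $C_i^\pi$ is soluble at $v\in S\setminus\{w_1,w_2\}$ by the choice of $c_v$, at $\p$ because $f_i$ has a root in $k_\p$, and at all other places by Lemma~\ref{lem:weil}. Thus $\pi\in\T$.
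\end{proof}

\section{Preliminaries on $2$-descent}\label{S3}

We remain in Situation~\ref{sit}. In this section $i\in\{1,2\}$ is fixed, and we abbreviate $f_i,n_i,\R_i,C_i^t,J_i^t$ to $f,n,\R,C^t,J^t$.

\subsection{The $2$-torsion and the class of $\Pic^1$}

Let $M$ be the group of subsets of $\R$ of even cardinality, under symmetric difference, modulo $\{\emptyset,\R\}$. It has dimension $n-2$ over $\F_2$ and is spanned by the two-element subsets. Write $P_\theta=(\theta,0)$ for $\theta\in\R$. For every $t$, the rule $\{\theta,\theta'\}\mapsto[P_\theta-P_{\theta'}]$ identifies the Galois module $M$ with $J^t[2]$, and the Weil pairing becomes the non-degenerate pairing $A\cdot B=|A\cap B|\bmod2$; see \cite[\S5.2]{Dol12}. For a two-element subset $e\subset\R$ and $m\in M$ we have the implication
\begin{equation}\label{eq:perp}
m\cdot e'=0\ \text{ for all two-element subsets $e'\subset\R\setminus e$}\quad\Longrightarrow\quad m\in\{0,e\}.
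\end{equation}
Indeed, a representative of such an $m$ contains all or none of $\R\setminus e$.

Fix $\theta_0\in\R$, and let $\w$ be the class of the cocycle $\sigma\mapsto\{\sigma\theta_0\}+\{\theta_0\}$, in $H^1(S_n,M)$ or, by inflation, in $H^1(k,M)$. Viewed in $J^t$, this cocycle is $\sigma\mapsto[\sigma P_{\theta_0}-P_{\theta_0}]$, which represents the torsor $\Pic^1_{C^t}$. Hence, for a field $K\supset k$ and $t\in K^\times$,
\begin{equation}\label{eq:pic}
\w\text{ maps to $0$ in }H^1(K,J^t)\quad\Longleftrightarrow\quad\Pic^1_{C^t/K}(K)\neq\emptyset.
\end{equation}

\subsection{The action of the symmetric group}

Part (2) of the next lemma is \cite[Proposition 8.4]{Mor25}; we include a direct proof.

\begin{lemma}\label{lem:sym}
\leavevmode
\begin{enumerate}
\item If $\sigma\in S_n$ is a cycle of odd length $\ell$, then $M^\sigma$ and $M/(\sigma-1)M$ have dimension $n-\ell-1$. In particular, $M^{A_n}=0$.
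\item We have $H^1(S_n,M)=\{0,\w\}$ and $\w\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\sigma$-invariants of $\F_2^\R$ have dimension $n-\ell+1$, the number of orbits. One obtains $M$ from $\F_2^\R$ by removing two trivial composition factors, and taking invariants is exact because $\ell$ is odd. This gives the dimension of the kernel of $\sigma-1$ on $M$, hence that of its cokernel. For the last assertion take $\ell=n-1$.

(2) A transposition $\tau$ with support $e_\tau$ satisfies $(\tau-1)m=(m\cdot e_\tau)e_\tau$. Let $z$ be a cocycle and let $\tau,\tau'$ be disjoint transpositions. We have $e_\tau\neq e_{\tau'}$ in $M$ because $n\geq6$, so $z(\tau\tau')=z(\tau'\tau)$ gives
\[
(\tau'-1)z(\tau)=(\tau-1)z(\tau')\in\F_2e_{\tau'}\cap\F_2e_\tau=0.
\]
By \eqref{eq:perp}, $z(\tau)\in\{0,e_\tau\}$. Since $n-1$ transpositions generate $S_n$, the space of cocycles has dimension at most $n-1$. The coboundaries have dimension $n-2$ by (1), so $|H^1(S_n,M)|\leq2$. If $\w$ were zero, some $A\subset\R$ of odd cardinality would satisfy $\sigma A\in\{A,\R\setminus A\}$ for all $\sigma\in S_n$. This fails for a transposition which moves an element out of $A$.
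\end{proof}

Let $N=\Gal(\bar k/k^\ab L_1L_2)$. This group acts trivially on $M$, so a class in $H^1(k,M)$ restricts to a $\Gamma_k$-equivariant homomorphism $N\to M$. The following is a variant of \cite[Lemma 3.5]{MR10} and of the results of \cite[Section 3]{HS16}.

\begin{lemma}\label{lem:onto}
If $a,b\in H^1(k,M)$ are linearly independent modulo $\ang\w$, then $(a,b)\colon N\to M^2$ is surjective.
\end{lemma}

\begin{proof}
We first show that a class which vanishes on $N$ lies in $\ang\w$. Such a class comes from a cocycle $z$ on $\Gamma_k/N$. By \eqref{eq:alt}, this subgroup of $\Gal(k^\ab/k)\times S_{n_1}\times S_{n_2}$ contains the subgroup $A_n$ of the factor $S_n=S_{n_i}$. If $\nu\in\Gamma_k/N$ has trivial image in $S_n$, then it commutes with every $\alpha\in A_n$, and $z(\alpha\nu)=z(\nu\alpha)$ gives $z(\nu)\in M^{A_n}=0$. So $z$ is inflated from $S_n$, and Lemma~\ref{lem:sym}(2) applies.

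Suppose now that the image of $(a,b)$ is a proper submodule of $M^2$. Its orthogonal complement is then a non-zero submodule, on which some transposition $\tau$ acts non-trivially because $M^{S_n}=0$. Applying $\tau-1$, we find in it an element $(\lambda e_\tau,\mu e_\tau)$ with $\lambda,\mu\in\F_2$ not both zero. By conjugation it contains $(\lambda e,\mu e)$ for every two-element subset $e$. Hence $\lambda a+\mu b$ vanishes on $N$ and so lies in $\ang\w$, a contradiction.
\end{proof}

\subsection{Local conditions}

For a place $v$ and $t\in k_v^\times$, let
\[
W_v(t)=\ker\big(H^1(k_v,M)\to H^1(k_v,J^t)\big)\simeq J^t(k_v)/2J^t(k_v)
\]
be the image of the Kummer map. It depends only on the square class of $t$. For $t\in k^\times$, the group $\Sel^2(J^t)$ consists of the $a\in H^1(k,M)$ with $a_v\in W_v(t)$ for all $v$. The Weil pairing induces the perfect local Tate pairing on $H^1(k_v,M)$, which does not depend on $t$. We use three standard facts; see \cite[Propositions 4.10 and 4.12]{PR12} and \cite[Lemma 4.3]{HS16}.

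\begin{itemize}
\item[(L1)] The subgroup $W_v(t)$ is its own orthogonal complement.
\item[(L2)] If $v$ is an odd prime of good reduction for $y^2=f(x)$ and $\val_v(t)$ is even, then $W_v(t)$ is the unramified subgroup $H^1_\ur(k_v,M)$. Evaluation of cocycles at Frobenius identifies it with $M/(\Frob_v-1)M$.
\item[(L3)] If $v$ is as in (L2) and $\val_v(t)$ is odd, then $W_v(t)\cap H^1_\ur(k_v,M)=0$.
\end{itemize}

At $w_i$ we compute with the classical formula for the Kummer map; see \cite[\S2]{Sch98}. Let $K$ be a field containing $k$, let $t\in K^\times$, and let $\varphi\in K(C^t)^\times$ have divisor $2B$. Let $D=\sum r_PP$ be a $K$-rational divisor of degree $0$ disjoint from $B$. Then the map $H^1(K,M)\to H^1(K,\mu_2)=K^\times/K^{\times2}$ given by pairing with $[B]\in M$ sends the Kummer class of $[D]$ to
\begin{equation}\label{eq:kummer}
\varphi(D)=\prod_PN_{K(P)/K}\big(\varphi(P)\big)^{r_P}.
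\end{equation}

The next lemma replaces the norm index computation of \cite[Lemma 4.1]{CSS26}. For elliptic curves it goes back to Kramer \cite{Kra81}.

\begin{lemma}\label{lem:node}
Let $W$ and $W'$ be the groups $W_{w_i}(t)$ given by the two square classes of units $t$. Then $W$ and $W'$ both have index $2$ in $W+W'$.
\end{lemma}

\begin{proof}
Let $K=k_{w_i}$, with uniformizer $\varpi$ and residue field $\F_q$. By Hensel's lemma, after a translation of $x$ we can write
\[
f(x)=(x^2-d)h(x),
\]
where $\val(d)>0$, and $h\in\OO_K[x]$ has separable reduction and unit constant term. Since $\val(d)=\val(\Delta_i)$, we have $d=\varpi^{2r}d_0$ with $r\geq1$ and $d_0$ a unit. Thus $f$ splits over $K^\ur$, and the inertia group $I$ acts trivially on $M$. As $q$ is odd, $|J^t(K)/2J^t(K)|=|J^t(K)[2]|$, so
\[
|W|=|W'|=|M^{\Gamma_K}|=|H^1_\ur(K,M)|.
\]
It therefore suffices to prove that $|W+W'|\leq2|H^1_\ur(K,M)|$ and that $W\neq W'$.

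Put $e=\{\sqrt d,-\sqrt d\}\in M$, and let $t$ be a unit. By Lemma~\ref{lem:weil} we have $C^t(K)\neq\emptyset$. Hence every element of $J^t(K)$ is the class of a $K$-rational divisor, which we may take to be supported on affine points with $y\neq0$.

\emph{The upper bound.} Let $\theta\ne\theta'$ be roots of $h$, and let $\varphi=(x-\theta)/(x-\theta')$, so that $[B]=\{\theta,\theta'\}$. Let $P=(x,y)$, with $y\neq0$, be a point of $C^t$ over a finite extension of $K^\ur$. If $x$ is not integral, then $\varphi(P)$ is a unit. If $x$ is integral, then $x-\theta$ is either a unit or the only non-unit among the linear factors of $tf(x)=y^2$, and the same holds for $x-\theta'$. In all cases $\varphi(P)$ has even valuation, and so is a square, the residue field being algebraically closed. By \eqref{eq:kummer} over $K^\ur$ and by \eqref{eq:perp}, restriction to $I$ maps $W+W'$ into $\operatorname{Hom}(I,\{0,e\})$. This group has order $2$, which gives the bound.

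\emph{The two groups differ.} Now let $\varphi=x^2-d$, so that $[B]=e$. Let $P=(x,y)$, with $y\neq0$, be a point of $C^t$ over a finite extension of $K$. Modulo squares,
\[
\varphi(P)=
\begin{cases}
x^2(1-d/x^2)\equiv1&\text{if }\val(x)\leq0,\\
y^2/(th(x))\equiv th(0)&\text{if }\val(x)>0.
\end{cases}
\]
So if $th(0)$ is a square in $K$, then pairing with $e$ kills $W_{w_i}(t)$, by \eqref{eq:kummer}.

Suppose that $th(0)$ is not a square. The smooth projective conic over $\F_q$ with affine equation $z^2=th(0)(\xi^2-d_0)$ has $q+1>4$ points, hence an affine point with $z\neq0$. Lift its coordinate $\xi$ to $\OO_K$. Then $tf(\varpi^r\xi)$ is a non-zero square, which gives $P\in C^t(K)$ with $\val(x(P))>0$. Lemma~\ref{lem:weil} gives $Q\in C^t(K)$ with $\val(x(Q))\leq0$. Now $\varphi(P-Q)\equiv th(0)$, so pairing with $e$ does not kill $W_{w_i}(t)$. Hence $W\neq W'$.
\end{proof}

\section{Simultaneous reduction of the Selmer groups}\label{S4}

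We restore the index $i$, writing $M_i$, $\w_i$ and $W_{i,v}(t)$, and we let $W_i,W_i'$ be the two groups of Lemma~\ref{lem:node}. For $t\in\T$, the local condition of $\Sel^2(J_i^t)$ at $w_i$ is one of these two. Replacing it by $W_i\cap W_i'$ and by $W_i+W_i'$, and keeping all the other conditions, we obtain finite groups
\[
\Sel_i^-(t)\subset\Sel^2(J_i^t)\subset\Sel_i^+(t).
\]
By (L1), at every place the local conditions of $\Sel_i^-(t)$ and $\Sel_i^+(t)$ are orthogonal complements of each other.

\begin{lemma}\label{lem:index}
For $t\in\T$, the group $\Sel_i^-(t)$ contains $\w_i$ and has index $2$ in $\Sel_i^+(t)$.
\end{lemma}

\begin{proof}
The curve $C_i^t$ is everywhere locally soluble, and both unit twists are soluble at $w_i$ by Lemma~\ref{lem:weil}. So the first assertion follows from \eqref{eq:pic}.

For the second we use Poitou--Tate duality, in the form of the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}. Let $\mathcal L_v\subset H^1(k_v,M_i)$ be subgroups, equal to the unramified subgroup for almost all $v$. Since $M_i$ is its own Cartier dual, the formula says that the Selmer groups defined by the $\mathcal L_v$ and by their orthogonal complements satisfy
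\[
\frac{|\Sel_{\mathcal L}|}{|\Sel_{\mathcal L^\perp}|}=\prod_v\frac{|\mathcal L_v|}{|H^0(k_v,M_i)|}.
\]
For $\mathcal L_v=W_{i,v}(t)$ the left-hand side is $1$, by (L1). Enlarging $\mathcal L_{w_i}$ to $W_i+W_i'$ doubles the right-hand side, by Lemma~\ref{lem:node}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $t\in\T$. Let $u$ be an id\`ele with unit components $u_1,u_2$ at $w_1,w_2$ and with component $1$ elsewhere. Let $\gamma\in\Gamma_k$ be a lift of $\rec(u)^{-1}$ which fixes a root of each $f_i$, and let $F\supset L_1L_2$ be a finite Galois extension of $k$. Then there are $s\in\T$ and a prime $\p\notin S$, unramified in $F$ with Frobenius element $\gamma|_F$, such that for $i=1,2$:
\begin{enumerate}
\item $\val_\p(t)=0$, $\val_\p(s)=1$ and $s\in u_it\,k_{w_i}^{\times2}$;
\item $W_{i,v}(s)=W_{i,v}(t)$ for all $v\neq\p,w_i$;
\item if $\gamma$ acts on $\R_i$ as a cycle of length $n_i-1$, then $\Sel_i^\pm(s)=\Sel_i^\pm(t)$.
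\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $S$ and the primes at which $t$ is not a unit. Apply Lemma~\ref{lem:prime} with $c=u$, and put $s=t\pi$. Then (1) holds.

At $v\in\Sigma\setminus\{w_1,w_2\}$ the element $\pi$ is a square, so neither the curves nor the local conditions change. At $\p$ each $f_i$ has a root, so both $C_i^s$ are soluble. At every remaining place $v$, both $s$ and $t$ have even valuation. There $C_i^s$ is soluble by Lemma~\ref{lem:weil}, and $W_{i,v}(s)=W_{i,v}(t)$ by (L2) if $v\ne w_i$. This proves (2) and shows that $s\in\T$.

In the case of (3), we have $W_{i,\p}(t)=0$ by (L2) and Lemma~\ref{lem:sym}(1). Hence $H^1(k_\p,M_i)=0$ by (L1), and (3) follows from (2).
\end{proof}

\begin{prop}\label{prop:strict}
If $\T\neq\emptyset$, then there is a $t\in\T$ such that $\Sel_i^-(t)=\ang{\w_i}$ for $i=1,2$.
\end{prop}

\begin{proof}
Choose $t\in\T$ for which $|\Sel_1^-(t)|\cdot|\Sel_2^-(t)|$ is minimal, and suppose that the conclusion fails, say for $i=1$. By Lemma~\ref{lem:index} we can pick
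\[
a\in\Sel_1^-(t)\setminus\ang{\w_1},\qquad b\in\Sel_1^+(t)\setminus\Sel_1^-(t),
\]
and these classes are linearly independent modulo $\ang{\w_1}$. Represent them by cocycles, again denoted $a$ and $b$, inflated from $\Gal(F/k)$ for some finite Galois extension $F\supset L_1L_2$.

By \eqref{eq:alt}, there is a $\gamma\in\Gamma'$ which acts on $\R_1$ as a cycle $\sigma$ of length $n_1-3$ and on $\R_2$ as a cycle of length $n_2-1$. Replacing $\gamma$ by $\nu\gamma$ with $\nu\in N$ preserves these properties and adds $(a(\nu),b(\nu))$ to $(a(\gamma),b(\gamma))$. The space $M_1/(\sigma-1)M_1$ has dimension $2$ by Lemma~\ref{lem:sym}(1), so by Lemma~\ref{lem:onto} we may assume that $a(\gamma)$ and $b(\gamma)$ give a basis of it. Apply Lemma~\ref{lem:move} with $u=1$ to obtain $s\in\T$ and $\p$. Then $\Sel_2^-(s)=\Sel_2^-(t)$, and by (L2) the classes $a_\p,b_\p$ form a basis of $H^1_\ur(k_\p,M_1)$.

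Let $z\in\Sel_1^-(s)$. By Lemma~\ref{lem:move}(2), at every $v\neq\p$ the class $z_v$ satisfies the local condition of $\Sel_1^-(t)$. It is therefore orthogonal to $a_v$ and $b_v$, because $a,b\in\Sel_1^+(t)$. The local invariants of each of the classes $z\cup a,\ z\cup b\in\Br(k)$ add up to zero, so $z_\p$ is orthogonal to $a_\p$ and $b_\p$ as well. By (L1) and (L2), $z_\p$ is unramified. As $z_\p\in W_{1,\p}(s)$ and $\val_\p(s)=1$, (L3) gives $z_\p=0$.

Thus $\Sel_1^-(s)$ is contained in $\{z\in\Sel_1^-(t):z_\p=0\}$, a subgroup which does not contain $a$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Propositions~\ref{prop:soluble} and \ref{prop:strict}, there is a $t\in\T$ with $\Sel_i^-(t)=\ang{\w_i}$ for $i=1,2$. By Lemma~\ref{lem:index} we have $\Sel_i^+(t)=\ang{\w_i,b_i}$, where the localization of $b_i$ at $w_i$ does not lie in $W_i\cap W_i'$. Choose a unit $u_i$ at $w_i$ such that this localization does not lie in $W_{i,w_i}(u_it)$.

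Let $u$ be the id\`ele with components $u_1,u_2$ at $w_1,w_2$ and $1$ elsewhere. Both discriminants have even valuation at $w_1$ and $w_2$, so $k(\sqrt{\Delta_1},\sqrt{\Delta_2})$ is unramified at these primes and is fixed by $\rec(u)$. Hence every lift of $\rec(u)^{-1}$ acts on $\R_1$ and $\R_2$ by even permutations. By \eqref{eq:alt}, some lift $\gamma$ acts on each $\R_i$ as a cycle of length $n_i-1$. Lemma~\ref{lem:move}, with $F=L_1L_2$, now gives $s\in\T$ such that
\[
\ang{\w_i}\subset\Sel^2(J_i^s)\subset\Sel_i^+(s)=\ang{\w_i,b_i}
\quad\text{and}\quad W_{i,w_i}(s)=W_{i,w_i}(u_it).
\]
By the choice of $u_i$ we have $b_i\notin\Sel^2(J_i^s)$. Therefore $\Sel^2(J_i^s)=\ang{\w_i}$. This group has order $2$ by Lemma~\ref{lem:sym}(2), since inflation is injective on $H^1$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{S5}

We conclude as in \cite[Section 6]{CSS26}, using the following theorem of Poonen and Stoll \cite[Theorem 8 and Corollary 12]{PS99}. Let $C$ be a smooth, projective, geometrically integral curve of genus $g$ over $k$, with Jacobian $J$, such that $\Sha(J)[2^\infty]$ is finite. Then $\dim_{\F_2}\Sha(J)[2]$ is congruent modulo $2$ to the number of places $v$ at which $C$ has no $k_v$-rational divisor of degree $g-1$. In particular, this dimension is even if $C$ is everywhere locally soluble.

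\begin{proof}[Proof of Theorem~\ref{t1}]
Let $s$ be given by Theorem~\ref{t2}. Fix $i$, and put $C=C_i^s$ and $J=J_i^s$. The group $\Sha(J)[2]$ is a quotient of $\Sel^2(J)$, so its dimension is at most $1$. Being even, this dimension is $0$. The image of $\w_i$ in $H^1(k,J)$ lies in $\Sha(J)[2]$, so \eqref{eq:pic} gives $\Pic^1_{C/k}(k)\neq\emptyset$. In the exact sequence
\[
\Pic(C)\to\Pic_{C/k}(k)\to\Br(k)\to\Br(C)
\]
the last map is injective, because $C$ has points in all completions and $\Br(k)$ embeds into $\bigoplus_v\Br(k_v)$. Hence $C$ has a divisor of degree $1$.

The product of these two divisors is a zero-cycle of degree $1$ on $C_1^s\times_kC_2^s$. Setting $y=y_1y_2/s$ defines a dominant rational map from this smooth surface to the projective surface $X$. By the Lang--Nishimura lemma, $X$ has a point over the residue field of each closed point of $C_1^s\times_kC_2^s$. So the degrees of the closed points of $X$ have greatest common divisor $1$, as required.
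\end{proof}

\end{document}
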